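\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\title{Multivariate quadratic transformations of rarefied elliptic hypergeometric integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\II}{I\!I}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\by}[1]{\stackrel{#1}{=}}

\begin{document}
\begin{abstract}
Van de Bult proved two quadratic transformations of the elliptic Selberg integral, and Rains extended them to integrands containing the interpolation kernel. We prove a quadratic transformation for rarefied (lens space) Selberg integrals of any dimension $n$ and any order $r$, which contains van de Bult's two theorems as cases with $r=1$. It gives two infinite families of identities. One replaces the nomes by square roots, and the other replaces the order $r$ by $2r$. The second family is new already for $r=1$, where it gives two further transformations of the ordinary Selberg integral with ten parameters, with or without the interpolation kernel.
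\end{abstract}

\maketitle

A quadratic transformation of elliptic Selberg integrals equates two multivariate integrals whose gamma functions are linked by a duplication formula. Rains conjectured seven such identities in \cite{RainsLittlewood}. Van de Bult \cite[Theorems 6.1 and 7.1]{vdB} proved Conjectures Q3 and Q7 with constant interpolation functions. These relate the nomes $(p,q)$ to $(p,q^2)$ and to $(\sqrt p,\sqrt q)$. Rains \cite{RainsKernel} then proved all the conjectures, with the interpolation functions replaced by the more general interpolation kernel. These are the strongest results known to us.

The two duplication formulas just mentioned are not the only ones. Each subgroup of index two in the lattice spanned by $2\pi i$, $\log p$ and $\log q$ splits the elliptic gamma function into two factors, and there are seven such subgroups. Two lead to the nomes $(p,q^2)$ and $(p^2,q)$, and four lead to $(\pm\sqrt p,\pm\sqrt q)$. The seventh sorts the poles $p^{-i}q^{-j}$ by the parity of $i+j$, and its factors are rarefied elliptic gamma functions of order $2$. Rarefied gamma functions exist for every order $r$, with $r=1$ the ordinary case. Their beta integrals were found by Kels \cite{Kels} and Spiridonov \cite{Spi}, and their Dixon transformation by Kels and Yamazaki \cite{KY}, who recently combined it with a duplication formula to treat orthogonal groups \cite{KYSO}. We know of no earlier quadratic transformation of a rarefied Selberg integral.

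Our main result, Theorem \ref{thmmain}, is one formula which covers all seven subgroups and extends to every order. It contains both theorems of van de Bult, it extends his second theorem from $r=1$ to all $r$, and for all $r$ it gives a transformation between the orders $r$ and $2r$. For the ordinary Selberg integral we obtain two new identities (Corollary \ref{cornew}), and these also hold with the interpolation kernel in the integrand (Corollary \ref{corkernel}).

The proof rests on a rarefied version of the interpolation kernel. For $r=1$ this kernel and its properties are due to Rains \cite{RainsKernel}, as is the idea of deducing quadratic transformations from product formulas for its integrals. It was observed in the physics literature \cite{HPS,Star} that such properties can be derived inductively from the Dixon transformation. We take that route, and use Bochner's tube theorem to keep the contours on the unit circle. The product formula itself (Proposition \ref{propprod}) is proved by removing one variable at a time, as in Macdonald's proof of the Littlewood identity and its elliptic version in \cite{RainsLittlewood}.

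Two things are not done here. We do not extend the transformation with nomes $(p,q^2)$ to $r>1$, since that would require the Dixon transformation for more general lens spaces. Also, Corollary \ref{corkernel} uses Rains's braid relation, so we prove it only when the left hand side has order $1$.

Sections \ref{secnot} and \ref{sectwo} fix the notation and recall what is known. In Sections \ref{secdixon} and \ref{seclower} we prove the two transformations from which everything else is built, and in Section \ref{seckernel} we construct the kernel. The quadratic transformation is proved in Section \ref{secquad} and written out for the ordinary Selberg integral in Section \ref{secord}.

\section{Notation}\label{secnot}
Fix an integer $r\geq1$ and nomes with $0<|p|,|q|<1$. Every nonzero complex number comes with a chosen logarithm, and an equation between monomials is an equation between logarithms. Thus fractional powers are unambiguous, and $e^{2\pi i}$ is distinguished from $1$. As usual
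\[
\Gamma_{p,q}(z)=\prod_{i,j\geq0}\frac{1-p^{i+1}q^{j+1}/z}{1-p^iq^jz},\qquad (z;p)=\prod_{i\geq0}(1-p^iz).
\]

Let $\G$ be the group of pairs $a=(z,\mu)$ with $\mu\in\frac12\Z/r\Z$ and product $(z,\mu)(z',\mu')=(zz',\mu+\mu')$. We put $|a|=|z|$. We call $\mu$ the \emph{label} of $a$ and its class modulo $\Z$ the \emph{type} of $a$, and we call $a$ \emph{integral} if its type is $0$. We write
\[
Q=(pq,0),\qquad R=(\sqrt{pq},0),\qquad \xi=(p,-1),\qquad \zeta=(q,1),
\]
so $Q=R^2=\xi\zeta$. The rarefied gamma function is defined on integral elements, for $0\leq\mu<r$, by
\begin{gather*}
\Gamma\big((z,\mu)\big)=\Big(\frac{z^2}{pq}\Big)^{\alpha_r(\mu)}\Big(\frac{e^{-2\pi i}p}{q}\Big)^{\beta_r(\mu)}\,\Gamma_{p^r,pq}(p^\mu z)\,\Gamma_{q^r,pq}(q^{r-\mu}z),\\
\alpha_r(\mu)=\frac{\mu(\mu-r)}{4r}+\frac{r^2-1}{24r},\qquad \beta_r(\mu)=\frac{\mu(\mu-r)(2\mu-r)}{12r}.
\end{gather*}
This is the lens elliptic gamma function of \cite{KY,KYtau} multiplied by $(z^2/pq)^{(r^2-1)/24r}$. For $r=1$ it is $\Gamma_{p,q}$. Its last two factors multiply to
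\begin{equation}\label{eqraw}
\prod_{i-j\equiv-\mu}(1-p^{i+1}q^{j+1}/z)\Big/\prod_{i-j\equiv\mu}(1-p^iq^jz),
\end{equation}
with $i,j\geq0$ and congruences modulo $r$. So $\Gamma$ is holomorphic for $|a|<1$, and $1/\Gamma$ is holomorphic for $|a|>|Q|$. The reflection equation $\Gamma(a)\Gamma(Q/a)=1$ will be used without comment. We have $(1-z)\Gamma((z,0))\to1/\kappa$ as $z\to1$, where $\kappa=(pq)^{(r^2-1)/24r}(p^r;p^r)(q^r;q^r)$.

Several arguments, or exponents $\pm1$, denote a product. If $y$ and $z$ are tuples, then $\Gamma(az^{\pm1})$ and $\Gamma(ay^{\pm1}z^{\pm1})$ include the product over all their entries. For an $n$-tuple $z$ we put $\hat z=(z_1,\dots,z_{n-1})$ and
\begin{gather*}
\langle z\rangle_t=\Gamma(t)^n\prod_{i<j}\Gamma(tz_i^{\pm1}z_j^{\pm1}),\qquad
\Delta_I^{(n)}(z)=\frac{\kappa^n}{2^nn!}\,\frac1{\prod_{i<j}\Gamma(z_i^{\pm1}z_j^{\pm1})\prod_i\Gamma(z_i^{\pm2})},\\
\Delta_{\II}^{(n)}(t;z)=\langle z\rangle_t\,\Delta_I^{(n)}(z).
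\end{gather*}
Note that $\langle z\rangle_t\langle z\rangle_{Q/t}=1$. To integrate over $z_i=(e^{i\varphi},\mu)$ means to average over $\varphi\in[-\pi,\pi]$ and to sum over the $r$ labels $\mu$ of one type. Types are always such that every argument of a gamma function is integral.

A quadratic transformation involves a second gamma function, of order $\tilde r$ and with nomes $\tilde p,\tilde q$. We mark its objects with a tilde. It comes with an integral element $\ep\in\tilde\G$ and a surjective homomorphism $\phi:\tilde\G\to\G$ which preserves types. We call these data a \emph{cover}, and we consider the following covers.
\[
\begin{array}{c|ccccc}
 & r&\tilde r&(\tilde p,\tilde q)&\ep&\phi(z,\mu)\\ \hline
(\mathrm a)&1&1&(p,q^2)&(q,0)&(z,\mu)\\
(\mathrm b_r)&\text{any}&r&(e^{\pi i}\sqrt p,\sqrt q)&(e^{\pi i},0)&(z^2,\mu)\\
(\mathrm c_r)&\text{any}&2r&(p,q)&(1,r)&(z,\mu\bmod r)
\end{array}
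\]
We put $\eta=\phi(\ep)$. In each case $|\ep|\leq1$, and $|\phi(a)|<1$ if and only if $|a|<1$.

\begin{lemma}\label{lemcover}
For each cover we have $\phi(\tilde Q)=\eta Q$, and $\tilde\Gamma(a,\ep a)=\Gamma(\phi(a))$ for integral $a\in\tilde\G$.
\end{lemma}
\begin{proof}
The first equation is immediate. For the products \eqref{eqraw}, the second follows in case (a) by sorting $j$ modulo $2$, in case $(\mathrm b_r)$ from $(1-x)(1+x)=1-x^2$, and in case $(\mathrm c_r)$ by sorting $i-j$ modulo $2r$. It remains to compare the monomials, which are trivial in case (a). In case $(\mathrm b_r)$ we have $e^{2\pi i}z^4/(\tilde p\tilde q)^2=z^4/pq$ and $(e^{-2\pi i}\tilde p/\tilde q)^2=e^{-2\pi i}p/q$. In case $(\mathrm c_r)$ we have $\alpha_{2r}(\mu)+\alpha_{2r}(\mu+r)=\alpha_r(\mu)$ and $\beta_{2r}(\mu)+\beta_{2r}(\mu+r)=\beta_r(\mu)$.
\end{proof}

\section{Two types of rarefied beta integrals}\label{sectwo}
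\subsection{The Dixon integral}
Let $k=m+n+2$, and let $a_1,\dots,a_{2k}$ have a common type, modulus less than $1$ and product $Q^{m+1}$. The Dixon integral is
\[
D_n(a)=\int\Delta_I^{(n)}(z)\prod_{j=1}^{2k}\Gamma(a_jz^{\pm1}).
\]
If $a_j$ has label $\lambda_j$ and $z_i$ has label $\mu$, the monomials in $\Gamma(a_jz_i^{\pm1})$ contain $z_i$ to the power $2\lambda_j\mu/r-\mu$, modulo integers. By the balancing condition these exponents sum to an integer, so the integrand is single valued. Hence we can continue $D_n$ analytically by deforming the contour, as long as no product $a_ja_l$ with $j\leq l$ is a pole of $\Gamma$.

\subsection{The Selberg integral}
Let $w$ be integral with $|R|<|w|<1$, and put $u=w^2$. For a tuple $v$ we write
\[
S_n(a;v)=\int\Delta_{\II}^{(n)}(u;z)\,\Gamma(\tfrac Rwv^{\pm1}z^{\pm1})\prod_{j=1}^4\Gamma(a_jz^{\pm1}).
\]
This is a Selberg integral with four parameters $a_j$ and a number of pairs of parameters with product $Q/u$.

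\subsection{Known transformations}
For $m=n=1$ and parameters of either type we have \cite[Proposition 5]{KYtau} (see also \cite{Spi})
\[
D_1(a)=\prod_{1\leq j<l\leq4}\Gamma(a_ja_l,a_{j+4}a_{l+4})\;D_1(a_1g,\dots,a_4g,a_5/g,\dots,a_8/g),\qquad g^2=\frac Q{a_1a_2a_3a_4}.
\]
Our extra factor in $\Gamma$ cancels from this equation. The two choices of $g$ differ by $(1,r/2)$, which is absorbed by translating $z$. Start with all $|a_j|$ near $|Q|^{1/4}$, and apply the equation successively with $\{1,2,3,4\}$, $\{1,2,5,6\}$ and $\{1,2,7,8\}$ as the first four indices. After analytic continuation this gives
\begin{equation}\label{equni}
D_1(a)=\prod_{1\leq j<l\leq8}\Gamma(a_ja_l)\;D_1(R/a),\qquad |R|<|a_j|<1.
\end{equation}

We also need the functions $\vartheta_\xi(a)=\Gamma(\xi a)/\Gamma(a)$ and $\vartheta_\zeta(a)=\Gamma(\zeta a)/\Gamma(a)$, which are constant multiples of the lens theta functions. Let $\rho(z,\mu)=z^{1/r}e^{-2\pi i\mu/r}$, a character of $\G$. By \cite[Propositions 1 and 2]{KYtau} both functions satisfy $\vartheta(a)=-\rho(a)\vartheta(1/a)$. Moreover, for variables of a common type the antisymmetric function $\psi(x,y)=\vartheta(xy^{\pm1})/\rho(x)$ satisfies
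\begin{equation}\label{eqthree}
\psi(x_1,x_2)\psi(x_3,y)+\psi(x_2,x_3)\psi(x_1,y)+\psi(x_3,x_1)\psi(x_2,y)=0.
\end{equation}

\subsection{Notational remarks}
In a string of equations, $\by{y}$ denotes the Dixon transformation (Proposition \ref{propdixon}) in the variables $y$. Likewise $\by{\downarrow:y}$ denotes the dimension lowering transformation (Proposition \ref{proplower}) and $\by{IH:y}$ the induction hypothesis.

Outside the proof of Proposition \ref{propdixon}, all contours are unit circles and all integrands are continuous, so Fubini's theorem always applies. For fixed labels, each of our parameter domains is convex in the logarithms of the parameters, and both sides of each identity are holomorphic on it. It therefore suffices to prove an identity on a nonempty open subset of its domain.

\section{The Dixon transformation}\label{secdixon}
For integral parameters the next result is \cite[Theorem 4.1]{KY}. We need both types, so we include a proof. The method is that of Rains \cite[Section 3]{Rainstrafo}, which is also used in \cite{KY}.

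\begin{prop}\label{propdixon}
Let $k=m+n+2$, and let $a_1,\dots,a_{2k}$ have a common type and product $Q^{m+1}$. If $|R|<|a_j|<1$ for all $j$, then
\begin{equation}\label{eqdixon}
D_n(a)=\prod_{1\leq j<l\leq2k}\Gamma(a_ja_l)\;D_m(R/a).
\end{equation}
For $m=0$ this holds whenever all $|a_j|<1$.
\end{prop}
\begin{proof}
We begin with the case $m=n=N$ and the parameters
\[
a_i,\ \zeta/a_i,\qquad b_i,\ \xi/b_i\qquad(1\leq i\leq N),\qquad c_1,\dots,c_4\quad\text{with }c_1c_2c_3c_4=Q.
\]
The reflection equation gives
\[
\Gamma(az^{\pm1},\tfrac\zeta az^{\pm1})=\frac1{\vartheta_\xi(az^{\pm1})},\qquad
\Gamma(bz^{\pm1},\tfrac\xi bz^{\pm1})=\frac1{\vartheta_\zeta(bz^{\pm1})},\qquad
\frac1{\Gamma(x^{\pm1}y^{\pm1})}=\psi_\xi(x,y)\psi_\zeta(x,y).
\]
By \eqref{eqthree} each $\psi$ has the form $f(x)h(y)-h(x)f(y)$, so Cauchy's determinant reads
\[
\det\frac1{\psi(a_i,z_j)}=(-1)^{\binom N2}\frac{\prod_{i<j}\psi(a_i,a_j)\psi(z_i,z_j)}{\prod_{i,j}\psi(a_i,z_j)}.
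\]
Thus the integrand contains a product of two determinants. With $\Psi(a,a')=\rho(a)\rho(a')\psi(a,a')$, Andr\'eief's identity gives
\begin{equation}\label{eqdet}
D_N\prod_{i<j}\Psi_\xi(a_i,a_j)\Psi_\zeta(b_i,b_j)=\det_{1\leq i,j\leq N}D_1(a_i,\zeta/a_i,b_j,\xi/b_j,c_1,\dots,c_4).
\end{equation}
Apply \eqref{equni} to each entry. The map $a\mapsto R/a$ interchanges pairs with product $\zeta$ and pairs with product $\xi$, so we can then apply \eqref{eqdet} backwards.

We compare the resulting prefactor with that of \eqref{eqdixon}. The factors coming from an $a$-pair and a $b$-pair multiply to $1$, and so do those coming from two $c$'s. The factors coming from a single pair, or from a pair and a $c$, are those pulled out of the rows and columns. For two $a$-pairs we use
\[
\Gamma(aa',\tfrac{\zeta^2}{aa'})=\frac{\vartheta_\zeta(\zeta/aa')}{\vartheta_\xi(aa')},\qquad
\Gamma(\tfrac{\zeta a}{a'},\tfrac{\zeta a'}a)=\frac{\vartheta_\zeta(a'/a)}{\vartheta_\xi(a'/a)},\qquad
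\vartheta_\zeta(Q/x)=\vartheta_\zeta(x/\zeta),
\]
which give
\[
\Gamma(aa',\tfrac{\zeta a}{a'},\tfrac{\zeta a'}a,\tfrac{\zeta^2}{aa'})=\rho(\zeta/R)\,\frac{\Psi_\zeta(R/a,R/a')}{\Psi_\xi(a,a')}.
\]
For two $b$-pairs the same holds with $\xi$ and $\zeta$ interchanged. Since $\rho(\zeta/R)\rho(\xi/R)=1$, the special case follows.

Now let $\log p$ and $\log q$ be real with irrational quotient. Call $(C_1,\dots,C_k)$ \emph{good for $(n,m)$} if the analytic continuation of \eqref{eqdixon} holds for generic parameters with $a_{2j-1}a_{2j}=C_j$. We have shown that for generic $C$ the tuple consisting of $N$ entries $\xi$, $N$ entries $\zeta$, $C$ and $Q/C$ is good for $(N,N)$.

As $a_2a_3\to1$ the contours are pinched at the $2n$ places $z_i=a_2^{\pm1}$, and taking residues gives
\[
\frac{D_n(a)}{\Gamma(a_2a_3)}\to\prod_{j\neq2,3}\Gamma(a_2a_j,a_3a_j)\;D_{n-1}(a_1,a_4,a_5,\dots,a_{2k}).
\]
On the other side of \eqref{eqdixon} the parameters $R/a_2$ and $R/a_3$ cancel. So in a tuple which is good for $(n,m)$ we may replace $C_1,C_2$ by $C_1C_2$ and obtain a good tuple for $(n-1,m)$. Interchanging the two sides, we may instead replace them by $C_1C_2/Q$ and obtain a good tuple for $(n,m-1)$. These moves are valid as long as no entry is a zero or pole of $\Gamma$. This holds below, where each entry is generic, equal to $\zeta$, or of the form $\xi^i\zeta^{-l}$ with $i\geq1$ and $l\geq0$.

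Given $(n,m)$, choose $i_j\geq1$ and $l_j\geq0$ for $1\leq j\leq m+n$, and put $N=\sum_j(i_j+l_j)$. For each $j$, merge $i_j+l_j$ entries $\xi$ into one, using the second move $l_j$ times. The result is $\xi^{i_j}\zeta^{-l_j}$. Then merge the entries $\zeta$ one by one into $Q/C$, using the second move $\sum_ji_j-m$ times. We arrive at a good tuple for $(n,m)$ which consists of the $\xi^{i_j}\zeta^{-l_j}$, the free entry $C$, and one entry fixed by the balancing condition.

The elements $\xi^i\zeta^{-l}$ are dense among the integral elements whose first coordinate has a real logarithm. So \eqref{eqdixon} holds for these $p$ and $q$ by the identity theorem, and then for all $p$ and $q$ by analyticity.
\end{proof}

\section{The dimension lowering transformation}\label{seclower}
For $r=1$ the following transformation is due to van de Bult \cite{vdBC1}, for all $m$ and $n$. We adapt his induction. Restricting to $|n-m|\leq1$ is enough for us, and it keeps the contours on the unit circle.

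\begin{prop}\label{proplower}
Let $|n-m|\leq1$, let $v$ have $m+n$ entries, and let $a_1a_2a_3a_4=u^{2+m-n}$. If $|u|<|a_j|<1$ and $|Rv_i^{\pm1}/w|<1$, then
\[
S_n(a;v)=C_{n-m}(a)\prod_{j=1}^4\Gamma(\tfrac Rwa_jv^{\pm1})\;S_m(u/a;v),
\]
where $C_1(a)=\prod_{j<l}\Gamma(a_ja_l)$, $C_0(a)=1$ and $C_{-1}(a)=\prod_{j<l}\Gamma(a_ja_l/u)^{-1}$.
\end{prop}
Later we only use the case $m=n-1$, in which $|u|<|a_j|$ follows from the other conditions.
\begin{proof}
We use induction on $m+n$, the case $m=n=0$ being trivial. The statement for $(n,m,a)$ is equivalent to that for $(m,n,u/a)$, so we may assume $n\geq m$ and $n\geq1$. Put $f=u^{n-1}a_4$ and $a'=(wa_1,wa_2,wa_3,a_4/w)$. In the next two displays all products are over indices at most $3$. With
\[
P=\prod_j\Gamma(\tfrac Rwa_jv^{\pm1})\prod_{j<l}\Gamma(a_ja_l),\qquad
P'=\Gamma(u^n)\,\langle v\rangle_{Q/u}\,\Gamma(\tfrac{Rf}wv^{\pm1})\prod_j\Gamma(a_jf)
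\]
we have
\begin{align*}
S_n(a;v)&\by{y}\Gamma(u^n)\iint\Delta_I^{(n)}(z)\Delta_I^{(n-1)}(y)\,\Gamma(wy^{\pm1}z^{\pm1},\tfrac Rwv^{\pm1}z^{\pm1},fz^{\pm1},\tfrac{a_4}wy^{\pm1},\tfrac Q{wf}y^{\pm1})\prod_j\Gamma(a_jz^{\pm1})\\
&\by{z}PP'\int\Delta_I^{(m+n-1)}(x)\,\Gamma(wv^{\pm1}x^{\pm1},\tfrac Rfx^{\pm1})\prod_j\Gamma(\tfrac R{a_j}x^{\pm1})\;S_{n-1}(a';x)\\
&\by{IH:y}C_{n-1-m}(a')PP'\int\Delta_I^{(m+n-1)}(x)\,\Gamma(wv^{\pm1}x^{\pm1},\tfrac Rfx^{\pm1},\tfrac{Ra_4}ux^{\pm1})\;S_m(u/a';x)\\
&\by{x}C_{n-1-m}(a')P\,\Gamma(\tfrac Rwa_4v^{\pm1})\prod_j\Gamma(a_jf)\\
&\qquad\times\iint\Delta_I^{(m)}(z)\Delta_I^{(m)}(y)\,\Gamma(wy^{\pm1}z^{\pm1},\tfrac Rwv^{\pm1}z^{\pm1},fz^{\pm1},\tfrac u{a_4}z^{\pm1},\tfrac Q{wf}y^{\pm1})\prod_j\Gamma(\tfrac w{a_j}y^{\pm1})\\
&\by{y}C_{n-1-m}(a')P\,\Gamma(\tfrac Rwa_4v^{\pm1})\prod_{j<l}\Gamma(\tfrac u{a_ja_l})\;S_m(u/a;v).
\end{align*}
The first and last steps are Dixon evaluations. Since $u/a_1a_2=u^{n-m-1}a_3a_4$, and similarly for the other pairs, we have
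\[
C_{n-1-m}(a')\prod_{1\leq j<l\leq3}\Gamma(a_ja_l,u/a_ja_l)=C_{n-m}(a)
\]
for both $n-m=0$ and $n-m=1$. This gives the stated prefactor.

It remains to find parameters for which all steps are allowed. Take $|R|<|u|^n$, all $|v_i|$ near $1$, and
\[
|u|<|a_4|<|w|<|a_1|,|a_2|,|a_3|<1.
\]
This is compatible with the balancing condition, because $2+m-n$ is $1$ or $2$. Then every parameter in every integral above has modulus less than $1$, and $|u|<|a_j'|<1$.
\end{proof}

\section{The kernel}\label{seckernel}
For integral $s$ we write $\bar s=R/s$ and $\nabla_s^{(n)}(y)=\Delta_{\II}^{(n)}(\bar s^2;y)=\Delta_I^{(n)}(y)/\langle y\rangle_{s^2}$. In Proposition \ref{proplower} with $w=\bar s$, the pairs of parameters are $sv_i^{\pm1}$. Let $\Omega$ be the set of $(c,s)$ with $s$ integral and $|R|<|c|,|s|<1$. In this section $x$ and $z$ are $n$-tuples of elements of modulus $1$, and the entries of a tuple have a common type.

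\begin{prop}\label{propkernel}
There are continuous functions $E_c^{(n)}(z;x;s)$, defined and holomorphic for $(c,s)\in\Omega$, with $E^{(0)}=1$ and the following two properties. For $|c|<|s|$ we have
\begin{equation}\label{eqrec}
E_c^{(n)}(z;x;s)=\frac{\Gamma(cx_n^{\pm1}z^{\pm1})}{\Gamma(c^2)}\int\nabla_s^{(n-1)}(y)\,E_{c/s}^{(n-1)}(y;\hat x;s)\,\Gamma(sy^{\pm1}z^{\pm1},\tfrac Q{cs}x_n^{\pm1}y^{\pm1}),
\end{equation}
and on all of $\Omega$ we have
\begin{equation}\label{eqdual}
E_c^{(n)}(z;x;s)=E_c^{(n)}(x;z;\bar s).
\end{equation}
\end{prop}

The proof needs two lemmas. In dimension $n$ these only use $E^{(0)},\dots,E^{(n)}$, so they are available in the construction of $E^{(n+1)}$. We omit the dimension where it is clear, and the last argument where it is $s$.

\begin{lemma}\label{lemstep}
Let $|c|,|s|,|u_1|,|u_2|<1$ and $c^2s^2u_1u_2=Q$. Then
\[
\int\nabla_s^{(n)}(y)\,E_c(y;x)\,\Gamma(sy^{\pm1}z^{\pm1},u_1y^{\pm1},u_2y^{\pm1})=E_{cs}(z;x)\prod_{j=1}^2\Gamma(cu_jx^{\pm1},su_jz^{\pm1}).
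\]
\end{lemma}
\begin{proof}
The hypotheses imply $|R|<|cs|$, so all kernels are defined. We use induction on $n$, and may assume $|c|<|s|$. Insert \eqref{eqrec}, with integration variables $y'$. The integral over $y$ then has the $2n-1$ pairs $sz_i^{\pm1}$ and $s{y_i'}^{\pm1}$, and the four parameters $cx_n^{\pm1},u_1,u_2$ with product $\bar s^2$. So the left hand side is
\begin{align*}
&\by{\downarrow:y}\Gamma(u_1u_2,csx_n^{\pm1}z^{\pm1})\prod_j\Gamma(cu_jx_n^{\pm1},su_jz^{\pm1})\iint\nabla_s^{(n-1)}(y)\nabla_s^{(n-1)}(y')\,E_{c/s}(y';\hat x)\\
&\qquad\times\Gamma(sy^{\pm1}{y'}^{\pm1},sy^{\pm1}z^{\pm1},\tfrac Q{cs^2}x_n^{\pm1}y^{\pm1})\prod_j\Gamma(su_j{y'}^{\pm1},c^2u_jy^{\pm1})\\
&\by{IH:y'}\Gamma(u_1u_2,csx_n^{\pm1}z^{\pm1})\prod_j\Gamma(cu_jx^{\pm1},su_jz^{\pm1})\int\nabla_s^{(n-1)}(y)\,E_c(y;\hat x)\,\Gamma(sy^{\pm1}z^{\pm1},\tfrac Q{cs^2}x_n^{\pm1}y^{\pm1}).
\end{align*}
In the second step the new factors $\Gamma(s^2u_jy^{\pm1})$ cancelled the factors $\Gamma(c^2u_jy^{\pm1})$. As $\Gamma(u_1u_2)=1/\Gamma(c^2s^2)$, the result follows from \eqref{eqrec} for $E_{cs}$.
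\end{proof}

\begin{lemma}\label{lemcauchy}
Let $|c|,|d|,|s|<1$ and $cd=\bar s$, and let $v$ be a single element of modulus $1$. Then
\[
\int\nabla_s^{(n)}(y)\,E_c(y;x)E_d(y;z)\,\Gamma(sv^{\pm1}y^{\pm1})=\Gamma(csv^{\pm1}x^{\pm1},dsv^{\pm1}z^{\pm1},\bar sx^{\pm1}z^{\pm1}).
\]
\end{lemma}
\begin{proof}
Call the left hand side $L_n(x,z)$. We may assume $|c|,|d|<|s|$, and insert \eqref{eqrec} for both kernels, with integration variables $y'$ and $y''$. The integral over $y$ has the $2n-1$ pairs $sv^{\pm1}$, $s{y_i'}^{\pm1}$ and $s{y_i''}^{\pm1}$, and the four parameters $cx_n^{\pm1},dz_n^{\pm1}$ with product $\bar s^2$. Hence
\begin{align*}
L_n(x,z)&\by{\downarrow:y}\Gamma(csv^{\pm1}x_n^{\pm1},dsv^{\pm1}z_n^{\pm1},\bar sx_n^{\pm1}z_n^{\pm1})\int\nabla_s^{(n-1)}(y)\,\Gamma(sv^{\pm1}y^{\pm1},cd^2x_n^{\pm1}y^{\pm1},c^2dz_n^{\pm1}y^{\pm1})\\
&\qquad\times\int\nabla_s^{(n-1)}(y')\,E_{c/s}(y';\hat x)\,\Gamma(sy^{\pm1}{y'}^{\pm1},dsz_n^{\pm1}{y'}^{\pm1})\\
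&\qquad\times\int\nabla_s^{(n-1)}(y'')\,E_{d/s}(y'';\hat z)\,\Gamma(sy^{\pm1}{y''}^{\pm1},csx_n^{\pm1}{y''}^{\pm1}).
\end{align*}
By Lemma \ref{lemstep} the integral over $y'$ is $E_c(y;\hat x)\Gamma(\bar sz_n^{\pm1}\hat x^{\pm1},ds^2z_n^{\pm1}y^{\pm1})$, and its last factor cancels $\Gamma(c^2dz_n^{\pm1}y^{\pm1})$. The integral over $y''$ is treated in the same way. We find
\[
L_n(x,z)=\Gamma(csv^{\pm1}x_n^{\pm1},dsv^{\pm1}z_n^{\pm1},\bar sx_n^{\pm1}z_n^{\pm1},\bar sz_n^{\pm1}\hat x^{\pm1},\bar sx_n^{\pm1}\hat z^{\pm1})\,L_{n-1}(\hat x,\hat z),
\]
and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propkernel}]
Suppose the kernels of dimension less than $n$ have been constructed, and let $A(z;x;s)$ be the right hand side of \eqref{eqrec}. It is holomorphic on the part $\Omega_1$ of $\Omega$ where $|c|<|s|$. So $A(x;z;\bar s)$ is holomorphic on the part $\Omega_2$ where $|c|<|\bar s|$. On $\Omega_1\cap\Omega_2$ consider
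\[
X=\iint\nabla_s^{(n-1)}(y)\nabla_{\bar s}^{(n-1)}(y')\,E_{c/s}(y;\hat x;s)\,E_{R/c}(y;y';s)\,E_{c/\bar s}(y';\hat z;\bar s)\,\Gamma(sz_n^{\pm1}y^{\pm1},\bar sx_n^{\pm1}{y'}^{\pm1}).
\]
By \eqref{eqdual} in dimension $n-1$, the middle kernel is also $E_{R/c}(y';y;\bar s)$. Lemma \ref{lemcauchy}, with $\bar s$ in place of $s$, therefore evaluates the integral over $y'$ as $\Gamma(cx_n^{\pm1}\hat z^{\pm1},\frac Q{cs}x_n^{\pm1}y^{\pm1},sy^{\pm1}\hat z^{\pm1})$. Thus
\[
X=\frac{\Gamma(c^2)}{\Gamma(cx_n^{\pm1}z_n^{\pm1})}\,A(z;x;s).
\]
If we integrate over $y$ first, we get the same expression with $A(x;z;\bar s)$. So these two functions glue to a holomorphic function on $\Omega_1\cup\Omega_2$, which satisfies \eqref{eqrec} and \eqref{eqdual}.

For fixed labels, $\Omega$ is a tube domain over an open square in the coordinates $(\log c,\log s)$. The base of $\Omega_1\cup\Omega_2$ is the union of two overlapping open triangles, whose vertices include all four corners of the square. Bochner's tube theorem \cite[Theorem 2.5.10]{Hor} states that a holomorphic function on a connected tube domain extends to its convex hull, which here is $\Omega$. By the open mapping theorem the extension operator is continuous for locally uniform convergence, so the extension is continuous in $z$ and $x$. Equation \eqref{eqdual} persists by analytic continuation.
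\end{proof}

We need one more integral of the kernel.

\begin{lemma}\label{lemeval}
Let $(c,s)\in\Omega$, $|t_j|<1$ and $s^{2n-2}c^2t_1t_2t_3t_4=Q$. Then
\[
\int\Delta_I^{(n)}(z)\,E_c(z;x;s)\prod_{j=1}^4\Gamma(t_jz^{\pm1})=\prod_{i=0}^{n-1}\prod_{1\leq j<l\leq4}\Gamma(s^{2i}t_jt_l)\prod_{j=1}^4\Gamma(ct_jx^{\pm1}).
\]
\end{lemma}
\begin{proof}
We may assume $|c|<|s|$ and insert \eqref{eqrec}. The integral over $z$ is then a Dixon evaluation, with parameters $sy_i^{\pm1}$, $cx_n^{\pm1}$ and $t_j$. So the left hand side is
\[
\by{z}\prod_{j<l}\Gamma(t_jt_l)\prod_j\Gamma(ct_jx_n^{\pm1})\int\Delta_I^{(n-1)}(y)\,E_{c/s}(y;\hat x;s)\prod_j\Gamma(st_jy^{\pm1}).
\]
The remaining integral is the case $n-1$ of the lemma.
\end{proof}

\section{The quadratic transformation}\label{secquad}
Fix one of the covers (a), $(\mathrm b_r)$ and $(\mathrm c_r)$. Let $\sigma,b_1,b_2\in\tilde\G$, with $b_1$ and $b_2$ of the same type, and put
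\[
w=\ep\sigma^2,\qquad c=\phi(\sigma),\qquad t=\phi(w)=\eta c^2.
\]
We assume
\begin{equation}\label{eqhyp}
b_1b_2=\tilde Q/w^2,\qquad |\sigma|,|b_1|,|b_2|<1,\qquad |R|<|t|.
\end{equation}
Then $(c,t)\in\Omega$, and $c\phi(b_1)$ and $c\phi(b_2)$ multiply to $Q/t$. For $x\in\G$ let $\tilde x$ be a preimage under $\phi$. The element $\tilde x^2$ does not depend on the choice.

\begin{thm}\label{thmmain}
Assume \eqref{eqhyp}. Let $t_1,\dots,t_4\in\G$ have the type of $c\phi(b_1)$ and modulus less than $1$. Under the balancing condition $t^{2n-2}c^2t_1t_2t_3t_4=Q$ we have
\begin{multline*}
\int\Delta_{\II}^{(n)}(t;x)\prod_{j=1}^4\Gamma(t_jx^{\pm1})\prod_{j=1}^2\Gamma(c\phi(b_j)x^{\pm1})\;\tilde\Gamma(w\tilde x^{\pm2})\\
=\prod_{i=0}^{n-1}\prod_{1\leq j<l\leq4}\Gamma(t^{2i}t_jt_l)\int\tilde\Delta_{\II}^{(n)}(w^2;z)\prod_{j=1}^4\Gamma(ct_j\phi(z)^{\pm1})\prod_{j=1}^2\tilde\Gamma(b_jz^{\pm1}).
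\end{multline*}
\end{thm}

The labels and types are arbitrary, subject to the stated conditions. For $(\mathrm b_r)$ and $(\mathrm c_r)$ the conditions can be met for all $p$ and $q$, by taking $|\sigma|$ near $1$. For (a) they can be met when $|p|$ is small. The theorem will follow from a product formula.

\begin{prop}\label{propprod}
Assume \eqref{eqhyp}, and let $x$ be an $n$-tuple of elements of modulus $1$ and of the type of $c\phi(b_1)$. Then
\[
\int\tilde\Delta_{\II}^{(n)}(w^2;z)\prod_{j=1}^2\tilde\Gamma(b_jz^{\pm1})\;E_c^{(n)}(x;\phi(z);t)=\langle x\rangle_t\,\tilde\Gamma(w\tilde x^{\pm2})\prod_{j=1}^2\Gamma(c\phi(b_j)x^{\pm1}).
\]
\end{prop}
\begin{proof}
Call the left hand side $\Lambda_n(x)$, and put $s=R/t$. By \eqref{eqdual} the kernel equals $E_c(\phi(z);x;s)$. We may assume $|c|<|s|$, since this holds when $|t|$ is close to $|R|$. Inserting \eqref{eqrec} gives
\begin{multline*}
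\Lambda_n(x)=\frac1{\Gamma(c^2)}\int\nabla_s^{(n-1)}(y)\,E_{c/s}(y;\hat x;s)\,\Gamma(\tfrac Q{cs}x_n^{\pm1}y^{\pm1})\\
\times\int\tilde\Delta_{\II}^{(n)}(w^2;z)\,\tilde\Gamma(b_1z^{\pm1},b_2z^{\pm1})\,\Gamma(cx_n^{\pm1}\phi(z)^{\pm1},sy^{\pm1}\phi(z)^{\pm1}).
\end{multline*}

By Lemma \ref{lemcover} the inner integral is a Selberg integral for $\tilde\Gamma$. To list its parameters, choose $d_i$ with $\phi(d_i)=sy_i$ and put $d_i'=\tilde Q/\ep w^2d_i$, so that $\phi(d_i')=s/y_i$. There are $2n-1$ pairs with product $\tilde Q/w^2$, namely
\[
(b_1,b_2),\qquad(d_i,\ep d_i'),\qquad(\ep d_i,d_i')\qquad(1\leq i\leq n-1).
\]
The other four parameters are $a=(\sigma\tilde x_n^{\pm1},\ep\sigma\tilde x_n^{\pm1})$, with product $w^2$. All these parameters have modulus less than $1$, and $|\tilde R|<|w|<1$. So Proposition \ref{proplower} applies to $\tilde\Gamma$, with $m=n-1$.

We evaluate the prefactor using Lemma \ref{lemcover}. We have
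\[
\prod_{j<l}\tilde\Gamma(a_ja_l)=\tilde\Gamma(w\tilde x_n^{\pm2})\,\tilde\Gamma(\sigma^2,\ep\sigma^2,\ep\sigma^2,\ep^2\sigma^2)=\tilde\Gamma(w\tilde x_n^{\pm2})\,\Gamma(c^2,t).
\]
The pair $(b_1,b_2)$ contributes $\prod_j\Gamma(c\phi(b_j)x_n^{\pm1})$. The other pairs contribute $\Gamma(csx_n^{\pm1}y^{\pm1},\eta csx_n^{\pm1}y^{\pm1})$, of which the first half cancels $\Gamma(\frac Q{cs}x_n^{\pm1}y^{\pm1})$. The new parameters $w^2/a_j$ are $\ep\sigma^3\tilde x_n^{\pm1}$ and $\ep^2\sigma^3\tilde x_n^{\pm1}$, and they give the factor $\Gamma(ctx_n^{\pm1}\phi(z)^{\pm1})$. Therefore
\begin{multline*}
\Lambda_n(x)\by{\downarrow:z}\Gamma(t)\,\tilde\Gamma(w\tilde x_n^{\pm2})\prod_j\Gamma(c\phi(b_j)x_n^{\pm1})\int\tilde\Delta_{\II}^{(n-1)}(w^2;z)\,\tilde\Gamma(b_1z^{\pm1},b_2z^{\pm1})\,\Gamma(ctx_n^{\pm1}\phi(z)^{\pm1})\\
\times\int\nabla_s^{(n-1)}(y)\,E_{c/s}(y;\hat x;s)\,\Gamma(sy^{\pm1}\phi(z)^{\pm1},\eta csx_n^{\pm1}y^{\pm1}).
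\end{multline*}

Since $\eta^2c^4s^2=t^2s^2=Q$, Lemma \ref{lemstep} evaluates the integral over $y$ as
\[
E_c(\phi(z);\hat x;s)\,\Gamma(tx_n^{\pm1}\hat x^{\pm1},\eta cs^2x_n^{\pm1}\phi(z)^{\pm1}).
\]
The last factor cancels $\Gamma(ctx_n^{\pm1}\phi(z)^{\pm1})$, because $\eta cs^2\cdot ct=Q$. We are left with
\[
\Lambda_n(x)=\Gamma(t)\,\Gamma(tx_n^{\pm1}\hat x^{\pm1})\,\tilde\Gamma(w\tilde x_n^{\pm2})\prod_j\Gamma(c\phi(b_j)x_n^{\pm1})\;\Lambda_{n-1}(\hat x),
\]
and the proposition follows by induction from $\Lambda_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Multiply Proposition \ref{propprod} by $\Delta_I^{(n)}(x)\prod_j\Gamma(t_jx^{\pm1})$ and integrate over $x$. The product becomes the left hand side of the theorem. On the other side we integrate over $x$ first, using Lemma \ref{lemeval} with $s=t$, and obtain the right hand side.
\end{proof}

\section{Transformations of the ordinary Selberg integral}\label{secord}
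In this section $r=1$, so $\Gamma=\Gamma_{p,q}$, and we identify elements of $\G$ with their first coordinates.

For the cover (a) we have $c=\sqrt{t/q}$ and $w=t$. With $b_1,b_2=\sqrt{pq^2}\,v^{\pm1}/t$, Theorem \ref{thmmain} becomes \cite[Theorem 6.1]{vdB}. For the cover $(\mathrm b_1)$ we have $w=\sqrt t=-c$. With $b_1,b_2=\sqrt{\tilde p\tilde q/t}\,v^{\pm1}$ it becomes \cite[Theorem 7.1]{vdB}, where the square roots of the nomes are $\tilde p$ and $\tilde q$. Both identities extend to equations between meromorphic functions as in \cite{vdB}.

The cover $(\mathrm c_1)$ gives two new identities, one for each type of $\sigma$. Put
\[
\Gamma_0(z)=\Gamma_{p^2,q^2}(z,pqz),\qquad\Gamma_1(z)=\Gamma_{p^2,q^2}(pz,qz),
\]
with subscripts read modulo $2$, so that $\Gamma=\Gamma_0\Gamma_1$. Consider the integrals
\[
J_\mu=\int\Delta_{\II}^{(n)}(t;x)\prod_{j=1}^4\Gamma(t_jx^{\pm1})\;\Gamma\Big(\sqrt{\frac{pq}t}\,v^{\pm1}x^{\pm1}\Big)\,\Gamma_\mu(tx^{\pm2}).
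\]
These are ordinary Selberg integrals with ten parameters. The last four parameters are $\pm\sqrt t,\pm\sqrt{pqt}$ for $J_0$, and $\pm\sqrt{pt},\pm\sqrt{qt}$ for $J_1$.

\begin{cor}\label{cornew}
Let $t^{2n-1}t_1t_2t_3t_4=pq$, put $d=\sqrt{pq}/t$, and suppose $|t|,|t_j|,|dv^{\pm1}|<1$. Let
\[
M=\frac{\big((p^2;p^2)(q^2;q^2)\Gamma_0(t^2)\big)^n}{n!}\prod_{i=0}^{n-1}\prod_{1\leq j<l\leq4}\Gamma(t^{2i}t_jt_l).
\]
Then, with integrals over the unit torus,
\begin{multline*}
J_0=M\int\prod_{i<j}\frac{\Gamma_0(t^2(z_i/z_j)^{\pm1})\,\Gamma_1(t^2(z_iz_j)^{\pm1})}{\Gamma_0((z_i/z_j)^{\pm1})\,\Gamma_1((z_iz_j)^{\pm1})}\\
\times\prod_{i=1}^n\frac{\Gamma_0(d(z_i/v)^{\pm1})\,\Gamma_1(d(vz_i)^{\pm1})\prod_{j=1}^4\Gamma(\sqrt t\,t_jz_i^{\pm1})}{\Gamma_1(z_i^{\pm2})}\,\frac{dz_i}{2\pi iz_i}
\end{multline*}
and, writing $S=\sum_i(-1)^{\mu_i}$,
\begin{multline*}
J_1=\frac M{2^n}\sum_{\mu\in\{0,1\}^n}t^{S(S-1)/2}\int\prod_{i<j}\frac{\Gamma_{\mu_i+\mu_j}(t^2z_i^{\pm1}z_j^{\pm1})}{\Gamma_{\mu_i+\mu_j}(z_i^{\pm1}z_j^{\pm1})}\\
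\times\prod_{i=1}^n\frac{\Gamma_{\mu_i}(dv^{\pm1}z_i^{\pm1})\prod_{j=1}^4\Gamma(\sqrt t\,t_jz_i^{\pm1})}{\Gamma_0(z_i^{\pm2})}\,\frac{dz_i}{2\pi iz_i}.
\end{multline*}
\end{cor}
\begin{proof}
For order $2$ we have $\tilde\Gamma((z,\mu))=(z^2/pq)^{(-1)^\mu/16}\,\Gamma_\mu(z)$ and $\tilde\kappa=(pq)^{1/16}(p^2;p^2)(q^2;q^2)$. In Theorem \ref{thmmain} take $\sigma=(\sqrt t,\nu)$, $b_1=(dv,\nu)$ and $b_2=(d/v,-\nu)$, and let the $t_j$ have label $0$. Then $w=(t,1+2\nu)$.

For $\nu=\frac12$ the labels of the $z_i$ are $\pm\frac12$. By the symmetry $z_i\mapsto z_i^{-1}$ all $2^n$ choices give the same integral, so we may take every label to be $\frac12$ and multiply by $2^n$. On each side the monomials multiply to $(t^2/pq)^{n/8}$, and we get the first identity.

For $\nu=0$ put $\delta_i=(-1)^{\mu_i}$. On the left the monomials multiply to $(t^2/pq)^{-n/8}$. On the right they multiply to $(t^2pq)^{n/8}\prod_{i<j}t^{\delta_i\delta_j}\prod_it^{-\delta_i/2}$. The quotient is $t^{(S^2-S)/2}$, and we get the second identity.
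\end{proof}

As a check, let $p,q\to0$ in the second identity, with all $t_j$ of order $(pq)^{1/4}$. It reduces to a finite form of the Jacobi triple product identity,
\[
\frac1{(t;t)_n}=\sum_{k=0}^n\frac{t^{(n-2k)(n-2k-1)/2}}{(t^2;t^2)_k\,(t^2;t^2)_{n-k}},\qquad (t;t)_n=\prod_{i=1}^n(1-t^i).
\]

Finally we insert the interpolation kernel $\mathcal K_c(z;x;s^2)$ of Rains. We use two of its properties from \cite[Sections 2 and 3]{RainsKernel}. First, $\langle z\rangle_{s^2}\mathcal K_c(z;x;s^2)$ satisfies the recursion \eqref{eqrec}, so by analytic continuation it equals $E_c(z;x;s)$. Second, for $(c,s),(d,s)\in\Omega$, $c^2d^2u_1u_2=pq$, $|u_j|<1$ and $y,z$ on the unit torus we have the braid relation
\[
\int\Delta_{\II}^{(n)}(s^2;x)\,\mathcal K_c(x;z;s^2)\,\mathcal K_d(x;y;s^2)\prod_{j=1}^2\Gamma(u_jx^{\pm1})=\mathcal K_{cd}(z;y;s^2)\prod_{j=1}^2\Gamma(cu_jz^{\pm1},du_jy^{\pm1}).
\]
For the covers (a) and $(\mathrm b_1)$, identities of the following kind are due to Rains. The case $(\mathrm c_1)$ is new.

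\begin{cor}\label{corkernel}
Take one of the covers \textup{(a)}, $(\mathrm b_1)$ and $(\mathrm c_1)$, and assume \eqref{eqhyp}. Let $c^2d^2u_1u_2=pq$ with $|d|,|u_1|,|u_2|<1$, and let $y$ lie on the unit torus. Then
\begin{multline*}
\int\Delta_{\II}^{(n)}(t;x)\,\mathcal K_d(x;y;t^2)\prod_{j=1}^2\Gamma(u_jx^{\pm1},c\phi(b_j)x^{\pm1})\;\tilde\Gamma(w\tilde x^{\pm2})\\
=\prod_{j=1}^2\Gamma(du_jy^{\pm1})\int\tilde\Delta_{\II}^{(n)}(w^2;z)\,\mathcal K_{cd}(\phi(z);y;t^2)\prod_{j=1}^2\Gamma(cu_j\phi(z)^{\pm1})\,\tilde\Gamma(b_jz^{\pm1}).
\end{multline*}
\end{cor}
\begin{proof}
Multiply Proposition \ref{propprod} by $\Delta_I^{(n)}(x)\,\mathcal K_d(x;y;t^2)\prod_j\Gamma(u_jx^{\pm1})$, integrate over $x$, and apply the braid relation with $s=t$.
\end{proof}

\end{document}
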